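\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\widetilde}

\title{The Real $K$-Theory of Compact Connected Lie Groups\\ with Arbitrary Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
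We determine the ring $KR_G^*(G)$ for every compact connected Lie group $G$ with an involutive automorphism, acting on itself by conjugation. This removes the hypothesis of simple connectivity from a theorem of Fok. The ring is a direct sum, indexed by dominant weights, of explicit copies of the coefficients of real, complex and self-conjugate $K$-theory. We give a closed formula for all products, and we also treat anti-involutions.

\medskip
\noindent\emph{Key words:} $KR$-theory; compact Lie groups; conjugation action; self-conjugate $K$-theory

\noindent\emph{Mathematics Subject Classification:} 19L47; 57T10
\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group. When $\pi_1(G)$ is torsion-free, Hodgkin \cite{Ho} proved that $K^*(G)$ is an exterior algebra, and Brylinski and Zhang \cite{BZ} identified the equivariant $K$-theory of the conjugation action with the ring of differential forms on the representation ring $R(G)$. They also showed that this description fails for $PU(3)$.

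An involutive automorphism $\sigma$ of $G$ brings in Atiyah's $KR$-theory \cite{At1}, which is $KO$-theory when $\sigma$ is the identity. For simply-connected $G$, Seymour \cite{Se} computed $KR^*(G)$ as a module, and Bousfield \cite{Bo2} found the united $2$-adic $K$-cohomology algebra. Fok \cite[Theorem~4.33]{Fo} then described the equivariant ring $KR_G^*(G)$, again for simply-connected $G$. His proof also covers $U(n)$ with its conjugation and symplectic involutions. The companion results for anti-involutions \cite{Fo2} and for $K_{G\rtimes\Z_2}^*(G)$ \cite{HKS} assume simple connectivity as well. For groups with torsion in $\pi_1$, the non-equivariant $KO$-theory has been computed case by case, notably by Minami (cf.\ \cite{Mi1,Mi2}).

Fok's proof rests on Real equivariant formality, which requires every class in $KR^*(G)$ to have an equivariant lift. This already fails for $U(2)$ with the trivial involution (Example~\ref{exU2}). The shape of the answer changes too. For $PU(4)$ it is not a sum of shifted copies of $KO^*(\pt)$ and $K^*(\pt)$ (Example~\ref{exPU4}).

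In this paper we compute the ring $KR_G^*(G)$ with no hypothesis on $\pi_1(G)$ or on $\sigma$. The result is Theorem~\ref{main}. Write $G=(G_1\times Z)/\Gamma$, with $G_1$ simply-connected, $Z$ a torus and $\Gamma$ finite. To a dominant weight $\lambda$ of $G$ we attach the torus $T_\lambda=U(1)^{\supp\lambda}\times Z$, on which $\Gamma$ acts by translations. The involution induces an involution $\lambda\mapsto\lambda^*$ of the dominant weights. We construct an isomorphism
\[
\Phi\colon\ \bigoplus_{\lambda=\lambda^*}KR_\Gamma^{*+\epsilon_\lambda}(T_\lambda)\ \oplus\bigoplus_{\{\lambda,\lambda^*\},\ \lambda\ne\lambda^*}K_\Gamma^*(T_\lambda)\ \longrightarrow\ KR_G^*(G),\qquad \epsilon_\lambda\in\{0,4\}.
\]
Products involving the second sum are computed directly on the tori. For $a$ and $b$ in the first sum we prove that
\[
\Phi(a)\Phi(b)=\Phi\,\Delta^*\big(1+\eta D+\eta^2D^2\big)(a\boxtimes b).
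\]
Here $\Delta^*(a\boxtimes b)$ is the ordinary product on a torus, and $D$ is an explicit operator determined by the exterior squares of the fundamental representations of $G_1$, taken modulo~$2$. We also give a basis of each $KR_\Gamma^*(T_\lambda)$ and rules for evaluating every operation in the formula. The description is therefore purely algebraic. In particular, $KR_G^*(G)$ is always a sum of shifted copies of $KO^*(\pt)$, $K^*(\pt)$ and $KSC^*(\pt)$. For the anti-involution $g\mapsto\sigma(g)^{-1}$ the analogous result holds without the correction terms (Theorem~\ref{anti}).

Several ingredients come from earlier work. The Koszul resolution in Lemma~\ref{local} is the one used in \cite{BZ}. The formula for the square of an odd class goes back to Crabb \cite{Cr} and Minami \cite{Mi1}, and equivariantly to Fok \cite[Theorem~4.30]{Fo}. The map $\Phi$ uses the familiar view of a unitary matrix as a configuration of eigenvalues labelled by eigenspaces (cf.\ \cite{Sg} and \cite[Section~6.3]{Sc}). The appearance of $KSC$ as a twisted $KR$-theory of the circle is due to Doran, M\'endez-Diez and Rosenberg \cite{DMR}.

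Section~\ref{S2} collects background material. Section~\ref{S3} computes $KR_\Gamma^*(T)$ for a torus $T$ with a finite group of translations. The main theorem is proved in Section~\ref{S4}, and Section~\ref{S5} contains consequences and examples. As in \cite{At1}, the capitalized words `Real' and `Quaternionic' refer to structures which cover an involution. All involutions of spaces and groups are written $\sigma$.

\section{Preliminaries}\label{S2}

In this section $H$ is a compact Real Lie group. The $K$-theory of a non-compact space is taken with compact supports.

\subsection{$KR$-theory}

We refer to \cite{At1,At2,AS} and \cite[Section~2]{Fo} for the following facts. Both $KR_H^*$ and $K_H^*$ are graded by $\Z_8$, and
\[
K^*(\pt)=\Z[\beta]/(\beta^4-1),\qquad KR^*(\pt)=KO^*(\pt)=\Z[\eta,\mu]/(2\eta,\eta^3,\eta\mu,\mu^2-4),
\]
with $\beta$, $\eta$, $\mu$ in degrees $-2$, $-1$, $-4$. Let $c$ be complexification, $r$ realification, and $x\mapsto\bar x$ the involution of $K_H^*(X)$ induced by $E\mapsto\sigma^*\overline E$. Then $\bar\beta=-\beta$, the elements $r(1),r(\beta),r(\beta^2),r(\beta^3)$ are $2,\eta^2,\mu,0$, and
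\begin{gather}
r(x)y=r(x\,c(y)),\qquad cr(x)=x+\bar x,\qquad r(\bar x)=r(x),\label{rc}\\
\ker c=\im\eta,\qquad \ker\eta=\im r.\label{wood}
\end{gather}
In particular, $c$ is injective on any group $KR_H^q(X)$ which is torsion-free.

The $K$-theory of Quaternionic bundles in degree $q$ is identified with $KR_H^{q-4}$, compatibly with tensor products. Under this identification the complexification of a Quaternionic bundle $E$ is $\beta^2[E]$. We write $\R^{p,q}$ for $\R^{p+q}$ with the involution which negates $p$ coordinates, and $S^{p,q}$ for its unit sphere. Then $KR_H^*(X\times\R^{p,q})=KR_H^{*+p-q}(X)$ and $KR_H^*(X\times S^{1,0})=K_H^*(X)$.

The following principle is well known (cf.\ \cite[Section~3]{At1} and \cite{Bo1}).

\begin{Lemma}\label{descent}
Let $h^*$ and $k^*$ be cohomology theories on finite Real $CW$-complexes $Y$. Suppose that each is, as a theory of $KR^*(Y)$-modules, a direct sum of shifted summands of theories of the form $KR_H^*(X\times Y)$. If a $KR^*(Y)$-linear transformation of cohomology theories $h^*\to k^*$ is bijective for $Y=S^{1,0}$, then it is bijective for all $Y$.
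\end{Lemma}

\begin{proof}
By the five lemma it is bijective whenever the involution is free, and so on $Y\times S^{3,0}$. The Euler class of $\R^{3,0}$ lies in $KR^{-3}(\pt)=0$. Hence the Gysin sequence is short exact,
\[
0\to h^q(Y)\to h^q(Y\times S^{3,0})\to h^{q+4}(Y)\to0,
\]
and likewise for $k^*$. The left-hand terms give injectivity and the right-hand terms give surjectivity.
\end{proof}

\subsection{Squares of odd classes}

Let $E$ be a complex, Real or Quaternionic $H$-bundle on a compact space $X$, and let $A$ be an automorphism which preserves this structure. Let $E_A$ be the bundle on $S^1\times X$ obtained by clutching with $A$. Then $E_A-E$ defines a class $[E,A]$ in $K_H^{-1}(X)$, $KR_H^{-1}(X)$ or $KR_H^{-5}(X)$ respectively, and $[E,AB]=[E,A]+[E,B]$.

The next lemma is essentially known \cite{Cr,Mi1,Fo,Fo2}. We include a proof by power operations, in the manner of Crabb, to cover the generality that we need.

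\begin{Lemma}\label{square}\quad
\begin{enumerate}
\item In the Real and Quaternionic cases, $[E,A]^2=\eta\big([E][E,A]+[\wedge^2E,\wedge^2A]\big)$. In the complex case, $[E,A]^2=0$.
\item Every element of $KR_H^1(X)$ or $KR_H^{-3}(X)$ has square zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\tau$ be the sign character of $\Z_2$ and put $Y=\R\times X$. Represent $x=[E,A]$ by a complex on $Y$. Its tensor square over $X$, with $\Z_2$ exchanging the factors, is a class $\Sq(x)\in KR_{H\times\Z_2}(\R_\tau\times Y)$. Forgetting $\Z_2$ gives $x^2$, and restricting to $Y$ gives $S^2x+\tau\wedge^2x$.

The exact sequence of the unit ball and sphere of $\R_\tau$ shows that restriction to $Y$ maps $KR_{H\times\Z_2}(\R_\tau\times Y)$ isomorphically onto $(\tau-1)KR_H(Y)$. Let $b$ be the class of the complex $\C\to\C_\tau$ given by multiplication by $t\in\R_\tau$. It restricts to $\tau-1$, so $\Sq(x)=b\cdot\wedge^2x$. The class underlying $b$ is the reduced M\"obius bundle $\eta$. Thus $x^2=\eta\wedge^2x$, and
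\[
\wedge^2(E_A-E)=(\wedge^2E_A-\wedge^2E)-E(E_A-E).
\]
The complex case is the same, except that the class underlying $b$ is zero.

(2) Put $Y=\R^{1,0}\times X$. Now $\Sq(x)\in KR_{H\times\Z_2}(i\R_\tau\times Y)$. The ball and sphere of $\R_\tau$ give the exact sequence
\[
KR_{H\times\Z_2}(i\R_\tau\times Y)\to KR_H(i\R\times Y)\to KR^1_{H\times\Z_2}(\C_\tau\times Y),
\]
whose first map forgets $\Z_2$. The second map is extension by zero from the two half planes in $\C_\tau\setminus i\R_\tau$. Under the Thom isomorphisms it is the transfer $y\mapsto(1+\tau)y$, which is injective. So the first map is zero.
\end{proof}

\subsection{Real tori and integration}

For a map $f$ from a Real space to $U(1)$, put $f^*=\overline{f\circ\sigma}$. This defines an involution on the character lattice of a Real torus. A lattice with involution has an \emph{adapted basis}, that is, a basis consisting of elements with $f^*=f$, elements with $f^*=f^{-1}$, and pairs $f$, $f^*$. So every Real torus is a product of copies of
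\[
T_+=(U(1),\ z\mapsto\bar z),\qquad T_-=(U(1),\ z\mapsto z),\qquad Q=(U(1)^2,\ (z,z')\mapsto(\bar z',\bar z)).
\]

Let $f\colon X\to U(1)$ be $H$-invariant. We put $df=[\C,f]\in K_H^{-1}(X)$, so that $\overline{df}=df^*$. If $f^*=f$, we put $\xi(f)=[\C,f]\in KR_H^{-1}(X)$. Then $c\,\xi(f)=df$, and
\begin{equation}\label{xi}
\xi(fg)=\xi(f)+\xi(g),\qquad \xi(-1)=\eta,\qquad \xi(f)^2=\eta\,\xi(f),
\end{equation}
the last equation by Lemma~\ref{square}.

The \emph{point class} of a Real torus is the Thom class of a neighbourhood of the identity, extended by zero. For $T_+$ it is $\pm\xi(-z)$, since this class vanishes at $z=-1$ and complexifies to $dz$. Pulling back the point classes of $T_-$ along $f$ and of $Q$ along $(f,f^*)$, we obtain
\[
\zeta(f)\in KR_H^1(X)\quad\text{if }f^*=f^{-1},\qquad n(f)\in KR_H^0(X)\quad\text{for all }f.
\]
We fix the signs by $c\,\zeta(f)=\beta^{-1}df$ and $c\,n(f)=\beta^{-1}df\,df^*$.

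Suppose that $H$ acts on a Real torus $T$ by translations, through a Real homomorphism $H\to T$. If the Lie algebra of $T$ is $\R^{p,q}$, the invariant framing gives a Gysin map
\[
\textstyle\int dy\colon\ KR_H^*(T\times Y)\to KR_H^{*+p-q}(Y),
\]
where $y$ denotes the variable in $T$. It is a composite of Thom isomorphisms, their inverses and an extension by zero. If $\omega$ is the point class, then $\omega(z/y)$ is the class of the diagonal of $T\times T$. Hence
\begin{equation}\label{diag}
a(z)=\pm\int\omega(z/y)\,a(y)\,dy,\qquad a\in KR_H^*(T\times Y).
\end{equation}
The signs in these formulae will play no role.

If $T=T_+$ is the unit circle of a Real character $\C_\chi$, then $\int$ is, up to sign, the coboundary for the unit disc followed by the inverse of the Thom isomorphism. In particular, it kills classes pulled back from $Y$. Consider two copies of this circle, with coordinates $z$ and $w$. Write $a|_{w=z}$ for the pull-back of $a$ along $(z,w)\mapsto(z,z)$. In the coordinates $(z,w/z)$ the group acts trivially on the second circle, so
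\begin{equation}\label{split}
a-a|_{w=z}=\pm\,\xi(w/z)\int a\,dw,\qquad a\in KR_H^*(T_+\times T_+\times Y).
\end{equation}
The same formulae hold in complex $K$-theory.

\subsection{The K\"unneth theorem}

We use the following form of Hodgkin's spectral sequence.

\begin{Theorem}[Rosenberg--Schochet \cite{RS}]\label{RS}
Let $H$ be a compact connected Lie group with torsion-free fundamental group, $X$ a compact $H$-manifold, and $\mathcal B$ a separable nuclear $H$-$C^*$-algebra. There is a strongly convergent spectral sequence
\[
\operatorname{Tor}^{R(H)}\big(K_H^*(X),K_*^H(\mathcal B)\big)\Longrightarrow K_*^H(C(X)\otimes\mathcal B).
\]
In particular, if $K_*^H(\mathcal B)=0$, then $K_*^{H'}(\mathcal B)=0$ for every closed subgroup $H'$.
\end{Theorem}

We also use that $KK^H$ is a triangulated category, in which tensor products and restriction to subgroups preserve exact triangles \cite{MN}. The cone of a morphism between nuclear algebras can be taken to be nuclear.

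\section{The rings $KR_\Gamma^*(T)$}\label{S3}

In this section a finite abelian Real group $\Gamma$ acts on a Real torus $T$ through a Real homomorphism $\Gamma\to T$ with kernel $\Gamma_0$. Let $L$ be the character lattice of $T/\Gamma$ and $C$ the character group of $\Gamma_0$. They are the kernel and the cokernel of the map of character groups $\widehat T\to\widehat\Gamma$. Decomposing bundles under $\Gamma_0$ gives a ring isomorphism
\begin{equation}\label{Ktorus}
K_\Gamma^*(T)=K^*(\pt)\otimes\Z[C]\otimes\textstyle\bigwedge L.
\end{equation}
Here $f\in L$ corresponds to $df$, and $\alpha\in C$ corresponds to $T\times\C_\chi$ for any extension $\chi\in\widehat\Gamma$ of $\alpha$. Similarly, $KR_\Gamma^*(T)$ has one component for each orbit of the involution on $C$. An orbit $\{\alpha,\alpha^*\}$ with two elements contributes $r(\alpha K^*(T/\Gamma))\cong K^*(T/\Gamma)$. It remains to study the fixed characters.

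\subsection{The module structure}

\begin{Definition}
A \emph{pair} is an element $p=(\chi,v)$ of $\widehat\Gamma\times\widehat T$ with $v|_\Gamma=\chi^*/\chi$. It \emph{lies over} $\alpha=\chi|_{\Gamma_0}$. Put $f_p=vv^*\in L$. Let $\mathcal L_p$ be the line bundle $T\times\C_\chi$ with the anti-linear map $J(t,s)=(\sigma t,\overline{v(t)s})$.
\end{Definition}

One checks that $J\gamma=\sigma(\gamma)J$ for $\gamma\in\Gamma$, and that $J^2=f_p$. Every $\alpha=\alpha^*$ has a pair over it. Two pairs over $\alpha$ differ by a product of pairs $(h|_\Gamma,h^*/h)$ with $h\in\widehat T$ and $(1,g)$ with $g\in L$. So
\[
o(\alpha)=[f_p]\in\{f\in L: f^*=f\}/\{gg^*:g\in L\}
\]
defines a homomorphism $o$ on the fixed subgroup of $C$. Its target is $L_1/L_1^2$, where $L_1$ is generated by the fixed elements of an adapted basis. A non-trivial class in $L_1/L_1^2$ contains a member of some basis of $L_1$. We may therefore choose $p$ and an adapted basis $B$ of $L$ so that
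\begin{equation}\label{choice}
f_p=1\quad\text{if }o(\alpha)=0,\qquad f_p\in B\quad\text{if }o(\alpha)\ne0.
\end{equation}

\begin{Definition}
If $f_p=1$, let $[p]\in KR_\Gamma^0(T)$ be the class of the Real bundle $\mathcal L_p$. For any $p$ and $\varepsilon=\pm1$, the map $(\varepsilon f_p)^{-1/2}J$, formed with the principal square root, has square $\varepsilon$. It makes $\mathcal L_p$ Real or Quaternionic on the open set $\{f_p\ne-\varepsilon\}$. Regard $\xi(-\varepsilon f_p)$ as the pull-back of a point class, so that it has compact support in this set. We multiply it by $\mathcal L_p$ and extend by zero. This defines
\[
u_+(p)\in KR_\Gamma^{-1}(T),\qquad u_-(p)\in KR_\Gamma^{-5}(T).
\]
\end{Definition}

If $p$ lies over $\alpha$, then $c[p]=\alpha$ and $c\,u_\varepsilon(p)=\beta^{1-\varepsilon}\alpha\,df_p$.

For a Real map $f\colon X\to T_+$, let $KR^*(X;f)$ be the $K$-theory of complex bundles with an anti-linear lift of $\sigma$ whose square is $f^{-1}$. Pulling back to $T$ and tensoring with $\mathcal L_p$ identifies $KR^*(T/\Gamma;f_p)$ with the $\alpha$-component of $KR_\Gamma^*(T)$. The same construction applies to the double cover $\{v^2=f\}$ of any $X$, with $\chi$ a faithful character of $\Z_4$ and with $\Z_4$ acting through $\chi^2$. It exhibits $KR^*(X;f)$ as a summand of the $\Z_4$-equivariant $KR$-theory of that cover. So this twisted theory has the usual exact sequences, and Lemma~\ref{descent} applies to it. The classes $u_\pm$ are defined in it as above, using the trivial line bundle.

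\begin{Lemma}\label{M}
The module $M^*=KR^*(T_+;z)$ is given by
\[
\begin{array}{c|cccccccc}
q&0&-1&-2&-3&-4&-5&-6&-7\\ \hline
M^q&\Z&\Z&\Z_2&0&\Z&\Z&\Z_2&0\\
\text{generator}&r(1)&u_+&\eta u_+=r(\beta)&&r(\beta^2)&u_-&\eta u_-=r(\beta^3)&
\end{array}
\]
Moreover $\mu u_\pm=2u_\mp$. Thus $M^*\cong KSC^{*+1}(\pt)$, as in \cite{DMR}.
\end{Lemma}

\begin{proof}
The twisted bundles are Real at $z=1$ and Quaternionic at $z=-1$. Restriction to these points gives an exact sequence
\[
K^{q-1}(\pt)\to M^q\to KO^q(\pt)\oplus KSp^q(\pt)\to K^q(\pt)\to M^{q+1}.
\]
Up to signs, the first map is $x\mapsto r(x\,dz)$ and the third is the sum of the two forgetful maps. For $q=0$ the third map is $(\pm1,\pm2)\colon\Z^2\to\Z$. Hence $M^0=\Z\,r(1)$ and $M^1=0$. For $q=-1$ we obtain $0\to\Z\to M^{-1}\to\Z_2\to0$. The subgroup is generated by $r(dz)=rc(u_+)=2u_+$, and $u_+$ restricts to $\eta$ at $z=1$. So $M^{-1}=\Z u_+$. The group $M^{-2}=\Z_2$ is detected at $z=1$, where both $\eta u_+$ and $r(\beta)$ restrict to $\eta^2$. The other four degrees follow by exchanging the two points. Finally, $\mu u_\pm=r(\beta^2c\,u_\pm)=rc(u_\mp)=2u_\mp$.
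\end{proof}

Call $S\subset B$ \emph{stable} if it contains both or neither of the members of each pair $f$, $f^*$ in $B$. The other subsets are matched in couples by the involution. Put $d_S=\prod_{f\in S}df$. For stable $S$, let $m_S$ be the product of the classes $\xi(f)$ for the fixed $f\in S$, the classes $\zeta(f)$ for the inverted $f\in S$, and one class $n(f)$ for each pair $f$, $f^*$ in $S$.

\begin{Proposition}\label{normal}
Let $\alpha=\alpha^*$, and choose $p$ and $B$ as in \eqref{choice}. The $\alpha$-component of $KR_\Gamma^*(T)$ is the direct sum of the following $KR^*(\pt)$-modules:
\begin{enumerate}
\item a copy $r(K^*(\pt)\,\alpha\,d_S)$ of $K^*(\pt)$ for each couple of non-stable subsets;
\item if $o(\alpha)=0$, a free module on $[p]\,m_S$ for each stable $S$;
\item if $o(\alpha)\ne0$, a copy of $M^*$, generated by $u_\pm(p)m_S$, $r(\alpha)m_S$ and $r(\beta^2\alpha)m_S$, for each stable $S$ with $f_p\notin S$.
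\end{enumerate}
\end{Proposition}

\begin{proof}
The listed classes define a transformation to $KR^*(T/\Gamma\times Y;f_p)$ from a sum of shifted copies of $K^*(Y)$ and of either $KR^*(Y)$ or $KR^*(T_+\times Y;z)$. For the last of these we pull back along $f_p$ and multiply by $m_S$. For $Y=S^{1,0}$ the transformation is bijective, because the $d_S$ form a basis of $K^*(T/\Gamma)$. Now apply Lemma~\ref{descent}.
\end{proof}

\subsection{Products and integrals}

Relations such as those in parts (1) and (2) below are familiar from united $K$-theory (cf.\ \cite{Bo2}).

\begin{Proposition}\label{relations}
Besides \eqref{rc} and \eqref{xi}, the following relations hold whenever their terms are defined. Here $f,g\in L$ and $h\in\widehat T$, and $p=(\chi,v)$ lies over $\alpha$.
\begin{enumerate}
\item $n(fg)=n(f)+n(g)+r(\beta^{-1}df\,dg^*)$, \ $\zeta(fg)=\zeta(f)+\zeta(g)+\eta\zeta(f)\zeta(g)$, \ $n(f)^2=\zeta(f)^2=0$.
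\item $\xi(ff^*)=r(df)+\eta\,n(f)$ and $\zeta(f/f^*)=r(\beta^{-1}df)$. If $f^*=f$ then $n(f)=0$. If $f^*=f^{-1}$ then $n(f)=\eta\zeta(f)$.
\item $[pp']=[p][p']$, \ $[(h|_\Gamma,h^*/h)]=1$, \ $[(1,g)]=1+\eta\zeta(g)$.
\item If $f_p=1$, then $u_+(p)=\eta[p]$, $u_-(p)=0$ and $[p]\,u_\varepsilon(p')=u_\varepsilon(pp')$.
\item $u_\varepsilon(p)\,u_{\varepsilon'}(p')=\xi(-\varepsilon f_p)\,u_{\varepsilon\varepsilon'}(pp')$ and $\xi(\varepsilon f_p)\,u_\varepsilon(p)=0$.
\item $u_\varepsilon(\chi,vg)=u_\varepsilon(\chi,v)+r(\beta^{1-\varepsilon}\alpha\,dg)$ and $\eta\,u_\varepsilon(p)=r(\beta^{2-\varepsilon}\alpha)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Parts (1) and (2) may be checked on products of $T_\pm$ and $Q$, with $\Gamma$ trivial. By Proposition~\ref{normal}, the groups $KR^0(Q^2)$, $KR^0(Q)$, $KR^1(Q)$, $KR^0(T_+)$ and $KR^2(T_-)$ are torsion-free. Applying $c$ therefore proves all but three of the relations.

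The class $\xi(ff^*)-r(df)$ on $Q$ lies in $\ker c$ and vanishes at the identity, so it is $0$ or $\eta n(f)$. On the subgroup $T_-=\{ff^*=1\}$ it restricts to $-r(\beta\,c\zeta(f))=\eta^2\zeta(f)\ne0$. Hence it equals $\eta n(f)$. It also follows that $n(f)$ is non-zero on $T_-$, where the only non-zero element of $\ker c$ in degree $0$ is $\eta\zeta(f)$. Next, the class $\zeta(fg)-\zeta(f)-\zeta(g)$ on $T_-^2$ lies in $\ker c$, so it is $0$ or $\eta\zeta(f)\zeta(g)$. By the formula for $n(fg)$, its product with $\eta$ is $\eta^2\zeta(f)\zeta(g)\ne0$. This proves (1) and (2).

Parts (3) and (4) follow from the definitions. Indeed, multiplication by $h$ trivializes the bundle of $(h|_\Gamma,h^*/h)$, and the bundle of $(1,g)$ is pulled back from the M\"obius bundle on $T_-$.

For (5), consider $\xi(-\varepsilon z)\xi(-\varepsilon'z')$ and $\xi(-\varepsilon z)\xi(-\varepsilon\varepsilon'zz')$ as classes supported in a small disc about $(\varepsilon,\varepsilon')\in T_+^2$. They lie in $KR^{-2}(\R^{2,0})=\Z$ and have the same complexification, so they are equal. Pull this equality back along $(f_p,f_{p'})$. Over the disc the principal square roots are multiplicative, so $\mathcal L_p\otimes\mathcal L_{p'}=\mathcal L_{pp'}$ with the rescaled structures. This gives the first relation. In the second, the factors have disjoint supports.

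The first relation in (6) is pulled back along $(f_p,g)$ from $KR^*(T_+\times Q;z)$. By the proof of Proposition~\ref{normal}, this module is the sum of two copies of $M^*$ and a shifted copy of $K^*(\pt)$. It is thus torsion-free in degrees $-1$ and $-5$, and the relation follows by applying $c$. The second relation is part of Lemma~\ref{M}.
\end{proof}

\begin{Remark}\label{reduce}
These relations determine the ring $KR_\Gamma^*(T)$, since they reduce any monomial in the generators to the normal form of Proposition~\ref{normal}. A monomial with a factor $r(x)$ is reduced by \eqref{rc}, \eqref{Ktorus} and Lemma~\ref{M}. In any other monomial, (3)--(5) leave at most one factor $[p]$ or $u_\varepsilon(p)$. Then (3), (4) and (6) replace $p$ by the chosen pair. Finally \eqref{xi}, (1), (2) and (5) express the remaining factors in the basis $B$ and remove repeated ones. All the generators are natural in $T$, so the same procedure computes pull-backs along equivariant Real homomorphisms of tori.
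\end{Remark}

We also need to integrate over a circle. The integrals will always be multiplied by $\eta$, so it is enough to know them modulo $\im r$. Note that $\int$ preserves $\im r$.

Let $T=T_+\times T'$, where $T_+$ has coordinate $z$ and $\Gamma$ acts on it through $\chi=\chi^*$. We write $\chi$ also for $[(\chi,1)]$. Let $L'$ and $C'$ be the groups attached to $T'$. Let $k>0$ be minimal such that $L$ contains an element $f=z^kh$ with $h\in\widehat{T'}$. Then $L$ is the direct sum of $L'$ and the group generated by $f$. By the argument used for \eqref{choice}, we may multiply $h$ by an element of $L'$ so that $g=f/f^*$ either is $1$ or belongs to an adapted basis of $L'$. Put
\[
(\theta,\theta')=(\xi(f),1)\quad\text{if }g=1,\qquad(\theta,\theta')=(n(f),\zeta(g))\quad\text{otherwise}.
\]

\begin{Proposition}\label{integral}
If $\alpha\in C$ is the image of a fixed element of $C'$, then every element of the $\alpha$-component is congruent modulo $\im r$ to $x+\theta y$ with $x,y\in KR_\Gamma^*(T')$, and
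\[
\int(x+\theta y)\,dz=\pm(1+\chi+\dots+\chi^{k-1})\,\theta'y.
\]
On every other component, $\int dz$ takes values in $\im r$.
\end{Proposition}

\begin{proof}
Choose a pair on $T'$ over the given element of $C'$, and an adapted basis of $L'$, as in \eqref{choice}. If $g\ne1$, the basis can be chosen to contain $g$ as well, since this concerns only its inverted elements. We obtain an adapted basis of $L$ by adjoining $f$ if $g=1$, and by replacing $g$ with $f$, $f^*$ otherwise. The first assertion now follows from Proposition~\ref{normal}.

Suppose that $g=1$. Then $h^*=h$, and $h$ trivializes $\chi^k$ as a Real bundle. The coboundary of $\xi(\pm f)$ is the complex $z^k\colon\C\to\C_{\chi^k}$ on $\C_\chi\times T'$. Its class is the sum of the classes of the complexes $z\colon\C_{\chi^j}\to\C_{\chi^{j+1}}$ for $0\le j<k$. These are $\chi^j$ times the Thom class, which proves the formula in this case.

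Suppose that $g\ne1$, and let $\iota$ be the inclusion of the hypersurface $\{g=1\}$ in $T$ or in $T'$. The identity of $Q$ lies on the circle $\{f=f^*\}\cong T_+$, so $n(f)=\pm\iota_!\,\xi(-f)$. On the hypersurface we have $h^*=h$, and the previous computation applies there. Since $\iota_!$ commutes with $\int dz$ and $\iota_!1=\pm\zeta(g)$, the formula follows.

Finally, $\int dz$ respects the action of $\Gamma_0$. So any other component is mapped to components indexed by free orbits in $C'$, and these lie in $\im r$.
\end{proof}

\section{Equivariant $KR$-theory rings of compact connected Lie groups}\label{S4}

From now on $G$ is any compact connected Real Lie group, acting on itself by conjugation. We proceed in four steps.
\begin{enumerate}
\item We use eigenspace decompositions to map the $KR$-theory of tori to $KR_G^*(G)$.
\item We show that these maps give an additive decomposition (Theorem~\ref{structure}).
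\item We compute them on a tensor product with a repeated factor (Propositions~\ref{repeat} and~\ref{repeatpair}).
\item We remove repeated factors one at a time, and so obtain all products (Theorem~\ref{main}).
\end{enumerate}

Let $G_1$ be the universal cover of $[G,G]$ and $Z$ the identity component of the centre of $G$. Put $\wt G=G_1\times Z$ and $\Gamma=\ker(\wt G\to G)$. The involution acts on all these groups, and $\Gamma$ projects injectively to the centre of $G_1$.

Let $(V_i,\rho_i)$, $i\in I$, be the fundamental representations of $G_1$, with highest weights $\varpi_i$. The group $\Gamma$ acts on $V_i$ by a character $\chi_i$. Define $i^*$ by $V_{i^*}\cong\sigma^*\overline{V_i}$. Fix anti-unitary maps $J_i\colon V_i\to V_{i^*}$ with $J_i\rho_i(g)=\rho_{i^*}(\sigma g)J_i$, such that $J_{i^*}J_i=1$ if $i\ne i^*$. If $i=i^*$, then $J_i^2=\pm1$.

For $\lambda=((\lambda_i),\lambda_0)\in\N^I\times\widehat Z$, let $\supp\lambda=\{i\in I:\lambda_i>0\}$ and put
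\[
V^\lambda=\C_{\lambda_0}\otimes\bigotimes_{i\in I}V_i^{\otimes\lambda_i},\qquad
\wt T_\lambda=\prod_{i\in I}U(1)^{\lambda_i}\times Z,\qquad
T_\lambda=U(1)^{\supp\lambda}\times Z.
\]
The circle coordinates attached to $i$ are said to have \emph{colour} $i$. The group $\Gamma$ acts on them through $\chi_i$, and on $Z$ by translation. Let $\Delta\colon T_\lambda\to\wt T_\lambda$ be the diagonal map, and let $\mathrm{pr}\colon\wt T_\lambda\to T_\lambda$ keep the first coordinate of each colour. Both are the identity on $Z$.

Let $P$ be the set of $\lambda$ such that $\Gamma$ acts trivially on $V^\lambda$. It is the monoid of dominant weights of $G$, and it has an involution $\lambda\mapsto\lambda^*$. Suppose that $\lambda=\lambda^*$. We match the $k$-th tensor factor of colour $i$ with the $k$-th factor of colour $i^*$. The maps $J_i$ then make $V^\lambda$ Real or Quaternionic, and we put $\epsilon_\lambda=0$ or $4$ accordingly. The same matching, combined with complex conjugation on the circles and with $\sigma$ on $Z$, makes $\wt T_\lambda$ and $T_\lambda$ into Real tori as in Section~\ref{S3}.

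\subsection{Eigenvalue maps}

\begin{Definition}
Let $X$ be a compact $H$-space, and let $H$ act on $T=U(1)^k$ through characters $\psi_1,\dots,\psi_k$. A \emph{family over $T$} is a unitary representation $E$ of $H$, together with continuous maps $A_1,\dots,A_k\colon X\to U(E)$ which commute pointwise and satisfy
\[
A_j(hx)=\psi_j(h)\,hA_j(x)h^{-1}.
\]
Let $E_t(x)$ be the joint eigenspace of the $A_j(x)$ with eigenvalue $t\in T$. Suppose that $H$, $X$ and $T$ are Real. We call the family \emph{Real} or \emph{Quaternionic} if $E$ has a structure $J$ of that kind with $JE_t(x)=E_{\sigma t}(\sigma x)$.
\end{Definition}

Let $Y$ be a compact $H$-space and $F$ an $H$-bundle on $T\times Y$. We define an $H$-bundle on $X\times Y$ with fibres
\begin{equation}\label{fibre}
\bigoplus_{t\in T}F_{(t,y)}\otimes E_t(x).
\end{equation}
To topologize it, write $F$ as the image of a projection $\pi(t,y)$ in a trivial bundle. Then \eqref{fibre} is the image of $\sum_t\pi(t,y)\otimes\Pi_t(x)$, where $\Pi_t(x)$ projects orthogonally onto $E_t(x)$. For any continuous matrix function $\pi$, this sum is continuous in $(x,y)$. Indeed, this is clear when $\pi$ is a Laurent polynomial in $t$, and it follows in general by uniform approximation. The same argument applies to bundle maps.

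So \eqref{fibre} is an additive functor of $F$. It is natural in $Y$ and commutes with tensor products by bundles on $Y$. Applying it to cones and suspensions of $Y$, we obtain a transformation of cohomology theories
\[
\Psi_E\colon K_H^*(T\times Y)\to K_H^*(X\times Y).
\]
For a Real or Quaternionic family we obtain in the same way
\[
\Phi_E\colon KR_H^*(T\times Y)\to KR_H^{*-\epsilon}(X\times Y),\qquad \epsilon=0\text{ or }4.
\]

\begin{Lemma}\label{formal}
The maps $\Phi_E$ have the following properties, and the maps $\Psi_E$ have the analogous ones.
\begin{enumerate}
\item $\Phi_E$ is $KR_H^*(Y)$-linear and natural in $X$, $Y$ and $H$. It commutes with integration over a torus factor of $Y$.
\item Let $E'$ be a family over $T'$. Then $\Phi_{E\otimes E'}$ is obtained by applying $\Phi_E$, then $\Phi_{E'}$, and then restricting to the diagonal of $X\times X$. In particular, $\Phi_{E\otimes E'}(ab)=\Phi_E(a)\Phi_{E'}(b)$ for classes $a$ on $T\times Y$ and $b$ on $T'\times Y$.
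\item $\Phi_E(1)=[E]$. If $f\colon T\times Y\to T_+$ is Real and invariant, then $\Phi_E(\xi(f))=[E,A]$, where $A$ acts on $E_t(x)$ by $f(t,y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Everything except the statement about integration can be read from \eqref{fibre}. Linearity and naturality imply that $\Phi_E$ commutes with Thom isomorphisms and extensions by zero in $Y$, and hence with integration.
\end{proof}

We now take $H=\wt G\times\Gamma$, acting on $\wt G$ by $(h,\gamma)g=\gamma hgh^{-1}$. It acts on $V^\lambda$ through $\wt G$ and on the tori through $\Gamma$. As $1\times\Gamma$ acts freely, $KR_H^*(\wt G)=KR_{\wt G}^*(G)$. The ring $KR_G^*(G)$ is the summand on which $\Gamma\times1$ acts trivially, and the same holds in complex $K$-theory.

Take $X=G_1$ and $Y=Z$. Letting $g\in G_1$ act on one tensor factor at a time makes $V^\lambda$ a family over $\prod_iU(1)^{\lambda_i}$. For $\lambda\in P$ we obtain maps
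\[
\wt\Psi_\lambda\colon K_\Gamma^*(\wt T_\lambda)\to K_G^*(G),\qquad
\wt\Phi_\lambda\colon KR_\Gamma^*(\wt T_\lambda)\to KR_G^{*-\epsilon_\lambda}(G)\quad(\text{if }\lambda=\lambda^*).
\]

\begin{Definition}
Put $\Psi_\lambda=\wt\Psi_\lambda\circ\mathrm{pr}^*$ on $K_\Gamma^*(T_\lambda)$, and $\Phi_\lambda=\wt\Phi_\lambda\circ\mathrm{pr}^*$ on $KR_\Gamma^*(T_\lambda)$.
\end{Definition}

The involution identifies $T_\lambda$ with $T_{\lambda^*}$. It follows from \eqref{fibre} that
\begin{equation}\label{compat}
\overline{\Psi_\lambda(a)}=\Psi_{\lambda^*}(\bar a),\qquad
c\,\Phi_\lambda(a)=\beta^{\epsilon_\lambda/2}\Psi_\lambda(ca),\qquad
r\,\Psi_\lambda(a)=\Phi_\lambda\big(r(\beta^{\epsilon_\lambda/2}a)\big),
\end{equation}
where $\lambda=\lambda^*$ in the last two formulae.

\subsection{A structure theorem}

In the next lemma and proposition, $\Gamma$ may be any subgroup of the centre of $G_1$, and $G_1\times\Gamma$ acts on $G_1$ as above. Put
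\[
x_i=[V_i],\qquad e=\prod_{1\ne\chi\in\widehat\Gamma}(1-\chi),\qquad I_0=\{i\in I:\chi_i=1\}.
\]
For $i\in I_0$ there is a class $\delta_i=[V_i,\rho_i]\in K_{G_1\times\Gamma}^{-1}(G_1)$. In these two statements we grade complex $K$-theory by $\Z_2$.

\begin{Lemma}\label{local}
$K_{G_1\times\Gamma}^*(G_1)[e^{-1}]$ is a free module over $R(\Gamma)[e^{-1}][x_i:i\in I_0]$, with basis the products $\delta_S=\prod_{i\in S}\delta_i$ for $S\subset I_0$.
\end{Lemma}

\begin{proof}
Let $G_1^2$ act on $G_1$ by $(h',h'')g=h'gh''^{-1}$. Write $V_i'$ and $V_i''$ for the two pull-backs of $V_i$, and put $y_i=[V_i'']-[V_i']$. The $y_i$ form a regular sequence in the polynomial ring $R(G_1^2)$, and
\[
K_{G_1^2}^*(G_1)=R(G_1)=R(G_1^2)/(y_i:i\in I).
\]
Let $\mathcal C$ be the cone on $G_1$. The equivariant isomorphism $\rho_i(g)\colon V_i''\to V_i'$ over $G_1$ defines a class $t_i\in K_{G_1^2}(\mathcal C,G_1)$, which restricts to $y_i$ on $\mathcal C$. Hence there is a morphism of exact triangles in $KK^{G_1^2}$,
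\[
\begin{array}{ccccccc}
\C&\xrightarrow{\ y_i\ }&\C&\longrightarrow&\mathcal A_i&\longrightarrow&\C[1]\\
\downarrow{\scriptstyle t_i}&&\downarrow{\scriptstyle1}&&\downarrow{\scriptstyle a_i}&&\downarrow\\
C_0(\mathcal C\setminus G_1)&\longrightarrow&C(\mathcal C)&\longrightarrow&C(G_1)&\longrightarrow&C_0(\mathcal C\setminus G_1)[1].
\end{array}
\]
Multiplying the $a_i$ gives a morphism $a$ from $\mathcal A=\bigotimes_i\mathcal A_i$ to $C(G_1)$. By regularity, $K_*^{G_1^2}(\mathcal A)=R(G_1^2)/(y_i:i\in I)$, and $a$ sends the generator to $1$. So $a$ is an isomorphism on $K_*^{G_1^2}$. Apply Theorem~\ref{RS} to its cone and to the subgroup $\{(\gamma h,h)\}\cong G_1\times\Gamma$. It shows that $a$ is an isomorphism on $K_*^{G_1\times\Gamma}$.

On this subgroup $y_i=x_i(1-\chi_i)$. After inverting $e$, the $y_i$ with $i\notin I_0$ are unit multiples of the $x_i$. They form a regular sequence with quotient $R(\Gamma)[e^{-1}][x_i:i\in I_0]$. For $i\in I_0$ we have $y_i=0$, so $\mathcal A_i\cong\C\oplus\C[1]$. By the right-hand square, $a_i$ sends the generator of $\C[1]$ to a class with coboundary $\pm t_i$. The class $\delta_i$ also has coboundary $\pm t_i$, and the coboundary is injective because $K_{G_1\times\Gamma}^{-1}(\mathcal C)=0$. So the generator is sent to $\pm\delta_i$. Therefore $K_*^{G_1\times\Gamma}(\mathcal A)[e^{-1}]$ is free over the stated ring, on a basis which $a$ sends to the $\pm\delta_S$.
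\end{proof}

\begin{Proposition}\label{complex}
For every finite $\Gamma$-$CW$-complex $Y$, the maps $\Psi_{V^\lambda}\circ\mathrm{pr}^*$ give an isomorphism
\[
\Psi\colon\ \bigoplus_{\lambda\in\N^I}K_\Gamma^*\big(U(1)^{\supp\lambda}\times Y\big)\longrightarrow K_{G_1\times\Gamma}^*(G_1\times Y).
\]
\end{Proposition}

\begin{proof}
Call the two sides $h(Y)$ and $k(Y)$, and put $h=h(\pt)$ and $k=k(\pt)$. We first show that $h[e^{-1}]\to k[e^{-1}]$ is bijective. If $i\in\supp\lambda$, the coordinate $z_i$ trivializes $\chi_i$. So $e$ kills the $\lambda$-summand unless $\supp\lambda\subset I_0$. In that case the summand has the $R(\Gamma)$-basis $\prod_{i\in S}dz_i$, for $S\subset\supp\lambda$. By Lemma~\ref{formal}, this element is sent to $x^{\lambda-1_S}\delta_S$, where $1_S$ is the indicator function of $S$. These images form an $R(\Gamma)[e^{-1}]$-basis of $k[e^{-1}]$ by Lemma~\ref{local}. This also proves the proposition for $\Gamma=1$.

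Now use induction on $|\Gamma|$. The map $\Psi$ is bijective for $Y=\Gamma/\Gamma'$ with $\Gamma'\ne\Gamma$, and hence for all $Y$ without fixed points. It remains to treat $Y=\pt$. Let $W$ be the sum of the non-trivial characters of $\Gamma$. The Gysin sequence of the sphere $S(W^{\oplus m})$ gives
\[
0\to h/e^mh\to h(S(W^{\oplus m}))\to\ker(e^m|_h)\to0,
\]
and likewise for $k$. As $\Psi$ is bijective on the middle terms, $h/e^mh\to k/e^mk$ is injective and $\ker(e^m|_h)\to\ker(e^m|_k)$ is surjective, for every $m\geq1$.

Let $b\in k$. Then $e^mb=\Psi(a)$ for some $m$ and $a$. By the injectivity just noted, $a=e^ma'$. Now $b-\Psi(a')$ is killed by $e^m$, so it lies in the image of $\Psi$. Thus $\Psi$ is surjective.

Suppose that $\Psi(a)=0$. Then $a$ is killed by a power of $e$, and $a\in e^mh$ for every $m$. The summands of $h$ are finitely generated and fall into finitely many isomorphism classes. So a single power $e^N$ kills all the $e$-power torsion of $h$. Write $a=e^Na'$. Then $a'$ is $e$-power torsion, and $a=0$.
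\end{proof}

Let $P'\subset P$ contain one element of each orbit $\{\lambda,\lambda^*\}$ with $\lambda\ne\lambda^*$.

\begin{Theorem}\label{structure}
The maps $\Psi_\lambda$ give an isomorphism $\bigoplus_{\lambda\in P}K_\Gamma^*(T_\lambda)\cong K_G^*(G)$. The maps $\Phi_\lambda$ and $r\Psi_\lambda$ give an isomorphism of $KR^*(\pt)$-modules
\begin{equation}\label{decomp}
\bigoplus_{\lambda=\lambda^*\in P}KR_\Gamma^{*+\epsilon_\lambda}(T_\lambda)\ \oplus\ \bigoplus_{\lambda\in P'}K_\Gamma^*(T_\lambda)\ \cong\ KR_G^*(G).
\end{equation}
\end{Theorem}

\begin{proof}
Take $Y=Z$ in Proposition~\ref{complex} and tensor with $R(Z)$. This decomposes $K_H^*(\wt G)$ into summands indexed by $\N^I\times\widehat Z$. The group $\Gamma\times1$ acts on the $\lambda$-summand as it does on $V^\lambda$. Taking the part on which it acts trivially proves the first statement.

The map \eqref{decomp} is still defined after multiplying each space by a Real complex $Y$ with trivial group action. Take $Y=S^{1,0}$. A summand with $\lambda=\lambda^*$ becomes $K_\Gamma^*(T_\lambda)$, mapped by $\beta^{\epsilon_\lambda/2}\Psi_\lambda$. A summand with $\lambda\in P'$ becomes two copies of $K_\Gamma^*(T_\lambda)$, mapped by $(a,a')\mapsto\Psi_\lambda(a)+\Psi_{\lambda^*}(\overline{a'})$. So the map is bijective for $Y=S^{1,0}$ by the first statement, and Lemma~\ref{descent} applies.
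\end{proof}

\subsection{Repeated factors}

The product of a class from $T_\lambda$ and a class from $T_{\lambda'}$ may involve two coordinates of the same colour. We now eliminate one of them.

\begin{Proposition}\label{repeat}
Let $(V,A)$ be a family over a circle, for any $H$ and $X$. Let $z$ and $w$ be the coordinates belonging to the two factors of $V\otimes V$.
\begin{enumerate}
\item $\Psi_{V\otimes V}(a-a|_{w=z})=0$ for all $a\in K_H^*(U(1)^2\times Y)$.
\item If $V$ is a Real or Quaternionic family over $T_+$, then for all $a\in KR_H^*(T_+^2\times Y)$,
\[
\Phi_{V\otimes V}(a-a|_{w=z})=\eta\iint[\wedge^2V,\ z^{-2}\wedge^2A]\;a\;dw\,dz.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
We prove (2). Put $b(z)=\int a\,dw$, and let $y$ be the coordinate on a third copy of the circle. By \eqref{split}, \eqref{diag} and Lemma~\ref{formal}(1), the left-hand side equals
\[
\pm\int\Phi_{V\otimes V}\big(\xi(w/z)\,\xi(-z/y)\big)\,b(y)\,dy.
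\]
By \eqref{xi},
\[
\xi(w/z)\,\xi(-z/y)=\xi(-w/y)\,\xi(-z/y)-\eta\,\xi(-z/y).
\]
Put $\kappa=\Phi_V(\xi(-z/y))=[V,-y^{-1}A]$. Note that $-y^{-1}A$ is an equivariant automorphism over $X\times T_+$, although $A$ itself need not be equivariant. Lemmas~\ref{formal}(2) and~\ref{square}(1) give
\[
\Phi_{V\otimes V}\big(\xi(w/z)\,\xi(-z/y)\big)=\kappa^2-\eta[V]\kappa=\eta\,[\wedge^2V,\ y^{-2}\wedge^2A].
\]
Since $2\eta=0$, the signs disappear and (2) follows. In complex $K$-theory the same computation gives the kernel $\kappa^2=0$, which proves (1).
\end{proof}

\begin{Proposition}\label{repeatpair}
Let $i\ne i^*$, and regard $E=V_i\otimes V_{i^*}$ as a Real family over $Q$. Let $z,w\in Q$ be the variables belonging to the two factors of $E\otimes E$. Then $\Phi_{E\otimes E}(a-a|_{w=z})=0$ for all $a\in KR_H^*(Q^2\times Y)$.
\end{Proposition}

\begin{proof}
Let $\omega$ be the point class of $Q$. By \eqref{diag} and Lemma~\ref{formal}(1), it suffices to treat $Y=Q^2$, with variables $y$ and $y'$, and $a=\omega(z/y)\,\omega(w/y')$.

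Let $U=U(V_i)\times U(V_{i^*})$, with the involution defined by $J_i$ and $J_{i^*}$. It exchanges the two factors. The space $E$ is tautologically a family with parameter space $U$, equivariant for conjugation. Regard $Q$ as the centre of $U$, and consider the Real map
\[
G_1\times Q^2\to U\times Q,\qquad(g,y,y')\mapsto\big(y^{-1}(\rho_i(g),\rho_{i^*}(g)),\ y/y'\big).
\]
It is equivariant with respect to $H\to U$. If $s$ denotes the variable in the last factor, our class is the pull-back of
\[
\vartheta=\Phi_{E\otimes E}\big(\omega(z)\,\omega(ws)-\omega(z)\,\omega(zs)\big)\in KR_U^0(U\times Q).
\]
Two applications of Proposition~\ref{repeat}(1) give $c(\vartheta)=0$. So it suffices to show that $KR_U^0(U\times Q)$ is torsion-free.

This group is a retract of $KR_{U'}^0(U')$, where $U'=U\times Q$. Apply Theorem~\ref{structure} to $U'$. Its commutator subgroup is simply-connected, so the finite group attached to $U'$ acts freely on each $T_\lambda$. Moreover, $U'$ is a product of two factors exchanged by the involution. Hence for $\lambda=\lambda^*$ we have $\epsilon_\lambda=0$, and the lattice $L$ has an adapted basis which consists of pairs. By Proposition~\ref{normal}, $KR_{U'}^*(U')$ is a sum of shifted copies of $K^*(\pt)$ and of free modules on generators of degree $0$. It is therefore torsion-free in degree $0$.
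\end{proof}

To use Proposition~\ref{repeat}(2) we expand the exterior square.

\begin{Definition}
For $i=i^*$, write $\wedge^2V_i$ as an integral combination of the monomials $V^\nu$, $\nu\in\N^I$, in the polynomial ring $R(G_1)$. Let $N_i$ be the set of those $\nu=\nu^*$ which occur with odd coefficient. Let $\pi_\nu$ be the product of all the coordinates of $\prod_jU(1)^{\nu_j}$, with $\pi_0=1$.
\end{Definition}

\begin{Lemma}\label{wedge}
If $\nu\in N_i$, then $V^\nu$ is Real and $\Gamma$ acts on it by $\chi_i^2$. If $z$ is a coordinate of colour $i$, then in $KR_H^*(G_1\times T_+)$,
\[
\eta\,[\wedge^2V_i,\ z^{-2}\wedge^2\rho_i]=\eta\sum_{\nu\in N_i}\Phi_{V^\nu}\big(\xi(\pi_\nu/z^2)\big).
\]
\end{Lemma}

\begin{proof}
The ring $R(G_1)$ is graded by $\widehat\Gamma$ and the monomials are homogeneous. So $\Gamma$ acts by $\chi_i^2$ on every monomial which occurs in $\wedge^2V_i$.

The $\Z_2$-vector space $\{x\in R(G_1):\bar x=x\}/\{y+\bar y\}$ has two bases: the self-conjugate irreducible representations and the self-conjugate monomials. It is the direct sum of the span of the irreducibles of real type, which contains every Real representation, and the span of those of quaternionic type, which contains every Quaternionic representation. In this space the Real representation $\wedge^2V_i$ equals $\sum_{\nu\in N_i}V^\nu$. So no $V^\nu$ in this sum is Quaternionic.

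We can now write $\wedge^2V_i-\sum_{\nu\in N_i}V^\nu=y+\bar y$, where $y=[W']-[W]$ and $\Gamma$ acts by $\chi_i^2$ on $W$ and $W'$. A Real representation is determined by its underlying complex representation \cite[Proposition~2.17]{Fo}. Hence there is a Real isomorphism
\[
\wedge^2V_i\oplus rW\cong\bigoplus_{\nu\in N_i}V^\nu\oplus rW'.
\]
Take the class of the automorphism $z^{-2}g$ on both sides. The summands $rW$ and $rW'$ contribute elements of $\im r$, which are killed by $\eta$. The summand $V^\nu$ contributes $\Phi_{V^\nu}(\xi(\pi_\nu/z^2))$ by Lemma~\ref{formal}(3).
\end{proof}

\subsection{The ring structure}

Let $\mathcal F=\bigoplus_{\lambda=\lambda^*\in P}KR_\Gamma^*(\wt T_\lambda)$. We write $\wt\Phi$, $\Phi$ and $\Delta^*$ for the maps given on each summand by $\wt\Phi_\lambda$, $\Phi_\lambda$ and $\Delta^*$.

\begin{Definition}\label{D}
Let $\lambda=\lambda^*\in P$. List as $w_1,\dots,w_s$, in any fixed order, those coordinates of $\wt T_\lambda$ which have a colour $i=i^*$ and are not the first of their colour. Let $i_k$ be the colour of $w_k$, and let $z_k$ be the first coordinate of that colour. For $a\in KR_\Gamma^*(\wt T_\lambda)$ put $a_0=a$ and $a_k=a_{k-1}|_{w_k=z_k}$. Define $D\colon\mathcal F\to\mathcal F$ by
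\begin{equation}\label{Dformula}
Da=\sum_{k=1}^s\ \sum_{\nu\in N_{i_k}}\ \iint\xi(\pi_\nu/z_k^2)\;a_{k-1}\;dw_k\,dz_k.
\end{equation}
\end{Definition}

The integrand in \eqref{Dformula} is a class on $\wt T_\lambda\times\prod_jU(1)^{\nu_j}$. The integral is a class on $\wt T_{\lambda-2\varpi_{i_k}+\nu}$, where we list the remaining old coordinates of each colour before the new ones. By Lemma~\ref{wedge}, the weight $\lambda-2\varpi_{i_k}+\nu$ lies in $P$ and has the same $\epsilon$ as $\lambda$. The operator $D$ raises degrees by one.

\begin{Proposition}\label{straighten}
We have $\wt\Psi_\lambda=\Psi_\lambda\Delta^*$ for all $\lambda\in P$. On $\mathcal F$ we have
\[
\wt\Phi=\Phi\,\Delta^*\big(1+\eta D+\eta^2D^2\big).
\]
\end{Proposition}

\begin{proof}
Let $a\in KR_\Gamma^*(\wt T_\lambda)$. By Lemma~\ref{formal}(2), we may compute $\wt\Phi(a_{k-1}-a_k)$ by first applying the eigenvalue map of the two factors $V_{i_k}$ which belong to $z_k$ and $w_k$. All the other coordinates are then part of $Y$. By Proposition~\ref{repeat}(2), Lemma~\ref{wedge} and Lemma~\ref{formal}(1), this first step gives
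\[
\eta\sum_{\nu\in N_{i_k}}\Phi_{V^\nu}\Big(\iint\xi(\pi_\nu/z_k^2)\,a_{k-1}\,dw_k\,dz_k\Big).
\]
Apply the eigenvalue map of the remaining factors, and sum over $k$. We obtain
\[
\wt\Phi(a)-\wt\Phi(a_s)=\eta\,\wt\Phi(Da).
\]
By Proposition~\ref{repeatpair}, used in the same way, $\wt\Phi(a_s)$ does not change when we replace a pair of coordinates of colours $i\ne i^*$ by the first such pair. After all these replacements $a_s$ has become $\mathrm{pr}^*\Delta^*a$. Hence
\[
\wt\Phi=\Phi\Delta^*+\eta\,\wt\Phi D.
\]
Substitute this equation into itself twice and use $\eta^3=0$. The complex statement follows in the same way from Proposition~\ref{repeat}(1).
\end{proof}

Let $a$ and $b$ be classes on $T_\lambda$ and $T_{\lambda'}$. We write $ab$ for the product of their pull-backs to $T_{\lambda+\lambda'}$ along the coordinate projections. We write $a\boxtimes b$ for the product of $\mathrm{pr}^*a$ and $\mathrm{pr}^*b$ on $\wt T_{\lambda+\lambda'}=\wt T_\lambda\times_Z\wt T_{\lambda'}$. Thus $\Delta^*(a\boxtimes b)=ab$. We can now state the main result.

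\begin{Theorem}\label{main}
Let $G$ be any compact connected Real Lie group, acting on itself by conjugation.
\begin{enumerate}
\item The maps $\Phi_\lambda$ and $r\Psi_\lambda$ give an isomorphism of $KR^*(\pt)$-modules
\[
KR_G^*(G)\ \cong\bigoplus_{\lambda=\lambda^*\in P}KR_\Gamma^{*+\epsilon_\lambda}(T_\lambda)\ \oplus\ \bigoplus_{\lambda\in P'}K_\Gamma^*(T_\lambda).
\]
The summands are given by \eqref{Ktorus} and Proposition~{\rm\ref{normal}}.
\item For $a\in K_\Gamma^*(T_\lambda)$, and $b$ in the complex or the Real $K$-theory of $T_{\lambda'}$ respectively,
\begin{align*}
r\Psi_\lambda(a)\cdot r\Psi_{\lambda'}(b)&=r\Psi_{\lambda+\lambda'}(ab)+r\Psi_{\lambda+\lambda'^*}(a\bar b),\\
r\Psi_\lambda(a)\cdot\Phi_{\lambda'}(b)&=r\Psi_{\lambda+\lambda'}\big(\beta^{\epsilon_{\lambda'}/2}\,a\,c(b)\big).
\end{align*}
A term whose weight is not in $P'$ is brought into the form {\rm(1)} by \eqref{compat}.
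\item For $\lambda=\lambda^*$, $\lambda'=\lambda'^*$, $a\in KR_\Gamma^*(T_\lambda)$ and $b\in KR_\Gamma^*(T_{\lambda'})$,
\[
\Phi_\lambda(a)\,\Phi_{\lambda'}(b)=\Phi_{\lambda+\lambda'}(ab)+\eta\,\Phi\Delta^*D(a\boxtimes b)+\eta^2\,\Phi\Delta^*D^2(a\boxtimes b),
\]
where $D$ is given by \eqref{Dformula}. The products, pull-backs and integrals on the right are evaluated by Propositions~{\rm\ref{relations}} and~{\rm\ref{integral}}.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) is Theorem~\ref{structure}. Lemma~\ref{formal}(2) gives
\[
\Psi_\lambda(a)\Psi_{\lambda'}(b)=\wt\Psi_{\lambda+\lambda'}(a\boxtimes b),\qquad
\Phi_\lambda(a)\Phi_{\lambda'}(b)=\wt\Phi_{\lambda+\lambda'}(a\boxtimes b).
\]
Proposition~\ref{straighten} turns the second equation into (3). It turns the first into $\Psi_\lambda(a)\Psi_{\lambda'}(b)=\Psi_{\lambda+\lambda'}(ab)$, and (2) then follows from \eqref{rc} and \eqref{compat}. For the last assertion, products and pull-backs are computed as in Remark~\ref{reduce}. The integrals are needed only modulo $\im r$, because all the operations involved preserve $\im r$ and $\eta$ kills it.
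\end{proof}

\begin{Remark}
The theorem also gives the structure of $KR_G^*(G)$ as an algebra over $KR_G^*(\pt)$, since $[V^\lambda]$ is $\Phi_\lambda(1)$ in $KR$-theory and $\Psi_\lambda(1)$ in $K$-theory. Every $\nu\in N_i$ is strictly smaller than $2\varpi_i$ in the dominance order. So the two correction terms in (3) lie in weights strictly smaller than $\lambda+\lambda'$.
\end{Remark}

\section{Applications and examples}\label{S5}

We first record the additive consequences of Theorem~\ref{main}.

\begin{Corollary}
For every compact connected Real Lie group $G$, the module $KR_G^*(G)$ is a direct sum of shifted copies of $KO^*(\pt)$, $K^*(\pt)$ and $KSC^*(\pt)$. Its torsion subgroup is $\eta\cdot KR_G^*(G)$, and so is killed by $2$. If $\pi_1(G)$ has no $2$-torsion, no copy of $KSC^*(\pt)$ occurs.
\end{Corollary}

\begin{proof}
The first two statements follow from Theorem~\ref{main}(1), Proposition~\ref{normal} and Lemma~\ref{M}. The kernel of $\Gamma\to T_\lambda$ lies in $\Gamma\cap G_1=\pi_1([G,G])$, which is the torsion subgroup of $\pi_1(G)$. If this has odd order, then so has $C$, and the homomorphism $o$ is zero.
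\end{proof}

The method also removes simple connectivity from the main result of \cite{Fo2}. Let $G^-$ be the Real $G$-space $G$ with the involution $g\mapsto\sigma(g)^{-1}$. Let $\Gamma^-$ and $T_\lambda^-$ be obtained from $\Gamma$ and $T_\lambda$ by composing their involutions with inversion. Section~\ref{S3} applies to them as it stands.

\begin{Theorem}\label{anti}
For every compact connected Real Lie group $G$, parts {\rm(1)} and {\rm(2)} of Theorem~{\rm\ref{main}} hold for $KR_G^*(G^-)$, with $\Gamma^-$ and $T_\lambda^-$ in place of $\Gamma$ and $T_\lambda$. Part {\rm(3)} is replaced by
\[
\Phi_\lambda(a)\,\Phi_{\lambda'}(b)=\Phi_{\lambda+\lambda'}(ab).
\]
\end{Theorem}

\begin{proof}
Use the Real group $H=\wt G\times\Gamma^-$. The map $J_i$ sends the $z$-eigenspace of $\rho_i(g)$ to the $z$-eigenspace of $\rho_{i^*}(\sigma(g)^{-1})$. So the families $V^\lambda$ are Real or Quaternionic for the new involutions. The proof of Theorem~\ref{structure} is unchanged. So is the proof of Proposition~\ref{repeatpair}, with the anti-involution on the space $U'$, because the lattices which occur there still have bases consisting of pairs.

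It remains to treat a repeated colour $i=i^*$, whose circle is now $T_-$. In place of \eqref{split} we have $a-a|_{w=z}=\zeta(w/z)\,b(z)$ for some class $b$, and \eqref{diag} reads $b(z)=\pm\int\zeta(z/y)b(y)\,dy$. Proposition~\ref{relations}(1) gives $\zeta(w/z)\zeta(z/y)=\zeta(w/y)\zeta(z/y)$. The map $\Phi_{V_i\otimes V_i}$ sends this class to the square of $\Phi_{V_i}(\zeta(z/y))$. The latter has degree $1$ or $-3$, so its square is zero by Lemma~\ref{square}(2). Hence $\Phi_{V_i\otimes V_i}(a-a|_{w=z})=0$. The proof of Proposition~\ref{straighten} now gives $\wt\Phi=\Phi\Delta^*$, and we conclude as in Theorem~\ref{main}.
\end{proof}

\begin{Example}
Let $G$ be simply-connected, so that $\Gamma$ and $Z$ are trivial. For $i=i^*$, the class $\delta_i=\Phi_{\varpi_i}(\xi(z))=[V_i,\rho_i]$ is, up to sign, Fok's generator of real or quaternionic type. We have $\xi(\pi_\nu/z^2)=\xi(\pi_\nu)-2\xi(z)$, so $D(\xi(z)\xi(w))\equiv\sum_{\nu\in N_i}\xi(\pi_\nu)$ modulo $2$. The identity $\wt\Phi=\Phi\Delta^*+\eta\wt\Phi D$ then reads
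\[
\delta_i^2=\eta\big([V_i]\,\delta_i+[\wedge^2V_i,\wedge^2\rho_i]\big).
\]
This is relation (d) of \cite[Theorem~4.33]{Fo}.
\end{Example}

\begin{Example}\label{exU2}
Let $G=U(2)$ with the trivial involution. Then $G_1=SU(2)$, $\Gamma=\Z_2$ and $Z=T_-$, with coordinate $s$. The self-conjugate weights are the $2k\varpi$, all with $\epsilon=0$, and $\Gamma$ acts freely on the tori. The lattice $L$ has the adapted basis $s^2$ if $k=0$, and $zs$, $zs^{-1}$ if $k>0$. So the free summands of $KO_G^*(G)$ are generated in degrees $0$ and $1$, and they vanish in degree $3$. It follows that $\eta$ kills $KO_G^3(G)$. On the other hand, $\eta$ does not kill $KO^3(G)$, since $G$ is homeomorphic to $S^1\times S^3$. Thus $KO_G^*(G)\to KO^*(G)$ is not surjective. So $G$ is not Real equivariantly formal in the sense of \cite[Definition~4.2]{Fo}, although $\pi_1(G)$ is torsion-free.
\end{Example}

\begin{Example}
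Let $G=SO(3)$ with the trivial involution, and let $\chi$ be the non-trivial character of $\Gamma=\Z_2$. The summand of weight $0$ is free on $1$ and $\chi$. For $k>0$, the summand of weight $2k\varpi$ is free on $1$ and $\xi(z^2)$, and $\chi$ acts on it trivially. Put $x=\Phi_{2\varpi}(1)$ and $y=\Phi_{2\varpi}(\xi(z^2))$. Since $\xi(w^2)=\xi(z^2)+2\xi(w/z)$, the correction terms in $y^2$ vanish. We obtain
\[
KO_{SO(3)}^*(SO(3))\cong KO^*(\pt)[\chi,x,y]\big/\big(\chi^2-1,\ (\chi-1)x,\ (\chi-1)y,\ y^2-\eta xy\big),
\]
with $\chi$ and $x$ in degree $0$ and $y$ in degree $-1$.
\end{Example}

\begin{Example}
Let $G=PU(3)$ with complex conjugation. Both fundamental representations are Real, $\chi_2=\chi_1^2$, and $N_1=\{\varpi_2\}$. Let $z$ and $w$ have colour $1$ and let $t$ have colour $2$. Put $y=\Phi_{3\varpi_1}(\xi(z^3))$. Modulo $2$ we have
\[
\iint\xi(t/z^2)\,\xi(z^3)\,\xi(w^3)\,dw\,dz\equiv\int\xi(t^3)\big(\xi(zt)+\xi(t^3)\big)\,dz\equiv\xi(t^3).
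\]
This class does not depend on the coordinates of colour $1$, so $D$ kills it. Hence
\[
y^2=\eta\,\Phi_{6\varpi_1}\big(\xi(z^3)\big)+\eta\,\Phi_{4\varpi_1+\varpi_2}\big(\xi(t^3)\big).
\]
Both terms are non-zero by Proposition~\ref{normal}.
\end{Example}

\begin{Example}\label{exPU4}
Let $G=PU(4)$ with the trivial involution, and let $\lambda=2k\varpi_2$ with $k>0$. Then $\Gamma=\Z_4$ acts on $T_\lambda=T_+$ through $\chi_1^2$. The lattice $L$ is generated by $z^2$, and $C=\Z_2$. The pair $p=(\chi_1,z)$ has $f_p=z^2$, so $o\ne0$ and
\[
KR_\Gamma^*(T_\lambda)\cong KO^*(\pt)\oplus KO^*(\pt)\,\xi(z^2)\oplus KSC^{*+1}(\pt).
\]
The class $u=\Phi_\lambda(u_+(p))$ satisfies $\eta^2u=0$, while $\eta u$ is not divisible by $\eta^2$. No sum of shifted copies of $KO^*(\pt)$ and $K^*(\pt)$ contains such an element. So the self-conjugate summands cannot be avoided.
\end{Example}

\end{document}
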